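\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title{Rigidity of the Lyness 5-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulenovi\'c and Ladas asked for which functions $f$ all positive solutions of
$u_{n+1}u_{n-1}=f(u_n)$ have a given period, and Mestel found the answer for
periods up to five. We solve this problem for every period when $f$ is real
analytic, and for every odd period when $f$ is of class $C^1$. Apart from power
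functions, the only solution is the Lyness 5-cycle, up to a monomial change of
variable. No assumption is made on $f$ at zero or infinity. The result follows
from a local theorem: a holomorphic germ $(x,y)\mapsto(y,F(y)-x)$ of finite order
is either linear or the Lyness map in logarithmic coordinates. The main step shows
that periodicity forces $F$ to continue to a single-valued map of a
one-dimensional algebraic group.
\end{abstract}

\section{Lyness cycles and global periodicity}

Every positive solution of the recurrence
\begin{equation}\label{lyness}
u_{n+1}u_{n-1}=1+u_n
\end{equation}
has period five. Lyness published this example in 1942 \cite{lyness}, and it is
now familiar as the Y-system of type $A_2$ \cite{fz}. It belongs to the family
\begin{equation}\label{rec}
u_{n+1}u_{n-1}=f(u_n),\qquad f:(0,\infty)\to(0,\infty).
\end{equation}
In terms of $x_n=\log u_n$ and $F(x)=\log f(e^x)$, this reads
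\begin{equation}\label{add}
x_{n+1}+x_{n-1}=F(x_n),
\end{equation}
and amounts to iterating the map
\begin{equation}\label{map}
\varphi:\quad (x,y)\mapsto\bigl(y,F(y)-x\bigr).
\end{equation}
Whatever the choice of $F$, the form $\rd x\wedge\rd y$ is invariant; this is the
rank two case of a general property of deformed cluster mutations \cite{hk}.
Periodicity is much more fragile. Kulenovi\'c and Ladas \cite{kl} posed the
problem of finding, for a given $q$, all continuously differentiable $f$ such that
every positive solution of (\ref{rec}) has period $q$.

Mestel \cite{mestel} solved this problem for $q\le5$. The results we know of for
arbitrary periods concern families with finitely many parameters. Cs\"ornyei and
Laczkovich \cite{cl} and Bedford and Kim \cite{bk} studied linear fractional
recurrences, while Cima, Gasull and Ma\~nosa \cite{cgm} used normal forms to treat
several rational families; see also the survey \cite{cgmm}. Here both the function
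and the period are arbitrary.

\begin{thm}\label{main}
Let $f:(0,\infty)\to(0,\infty)$ and $q\ge1$. Suppose either that $f$ is real
analytic, or that $f$ is of class $C^1$ and $q$ is odd. Then every positive
solution of (\ref{rec}) satisfies $u_{n+q}=u_n$ if and only if one of the following
holds:
\begin{itemize}
\item[(i)] $f(u)=c\,u^{2\cos(2\pi p/q)}$, with $c>0$ and an integer $0<p<q/2$;
\item[(ii)] $5$ divides $q$ and $f(u)=c\,(c^\kappa+u^\kappa)^{1/\kappa}$, with
$c>0$ and real $\kappa\ne0$.
\end{itemize}
\end{thm}

In case (i) the recurrence (\ref{add}) is affine, and in case (ii) the quantities
$(u_n/c)^\kappa$ satisfy (\ref{lyness}). So only the necessity requires proof. We
deduce it from a local statement over $\C$.

\begin{thm}\label{local}
Let $F$ be holomorphic near $0\in\C$, with $F(0)=0$, and suppose that the germ of
(\ref{map}) at the origin has finite order $q$. Then either $F$ is linear, or $q=5$
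and
\begin{equation}\label{Fstar}
F(x)=\frac1\kappa\log\frac{1+\xi e^{\kappa x}}{\xi^2},\qquad
\xi^2=\xi+1,\quad\kappa\in\C^*.
\end{equation}
\end{thm}

\begin{remark}
Theorem \ref{main} fails for continuous $f$. For instance $f(u)=\max(1,u)$ gives
period five, and there are many other periodic maps (\ref{map}) with $F$ piecewise
linear \cite{bbr}.
\end{remark}

A $C^1$ map of finite order is conjugate to its linear part near a fixed point, by
averaging. Hence at any fixed point of a map (\ref{map}) of local order $q$ we have
\begin{equation}\label{trace}
F'=\zeta+\zeta^{-1},\qquad \zeta\text{ a primitive $q$th root of unity}.
\end{equation}
Moreover $q\ge3$, since the linear part is diagonalizable and not scalar. We regard
each $x_n$ as a function of $(x_0,x_1)$. The first step is to see that a nonlinear
$F$ makes these functions pairwise independent.

\begin{lem}\label{indep}
Let $F$ be as in Theorem \ref{local}, and not linear. Then
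$\rd x_0\wedge\rd x_m\not\equiv0$ for $0<m<q$.
\end{lem}

\begin{proof}
In suitable linear coordinates, $x_n=\zeta^nz+\zeta^{-n}w$ up to higher order terms.
So the form is nonzero at the origin unless $m=q/2$. If it vanishes identically in
that case, then $x_m=\psi(x_0)$ and $x_{m+1}=\psi(x_1)$, with $\psi'(0)=-1$.
Invariance of area gives $\psi'(x_0)\psi'(x_1)=1$. Therefore
$\varphi^m=-\mathrm{id}$, and since this commutes with $\varphi$, the function $F$
is odd. Let $cx^{2k+1}$ be its first nonlinear term. By (\ref{add}),
$$
\sum_{n=0}^{q-1}\zeta^{-n}\bigl(F(x_n)-(\zeta+\zeta^{-1})x_n\bigr)=0.
$$
But the coefficient of $z^{k+1}w^k$ on the left is $qc\binom{2k+1}{k}\neq0$.
\end{proof}

In the next section we continue $F$ analytically and show that it induces a
single-valued map of $\C$, $\C^*$ or an elliptic curve. Section 3 proves that this
map is rational and identifies it, which gives Theorem \ref{local}. Theorem
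\ref{main} is deduced in section 4. Throughout sections 2 and 3, $F$ is a
\emph{nonlinear} germ satisfying the hypotheses of Theorem \ref{local}.

\section{Analytic continuation along periodic orbits}

We continue the whole family of periodic orbits as far as possible and examine its
singularities. Glutsyuk and Kudryashov \cite{gk} used this general strategy for
quadrilateral orbits of billiards. Functions with countably many singular points,
as in Lemma \ref{countable} below, are studied in \cite{khov}.

\subsection{Chains of germs}

Let $\cR$ be the Riemann surface of all holomorphic germs obtained from $F$ by
analytic continuation. It is connected and second countable. For $p\in\cR$ we write
$x(p)$ for the centre of the germ and $F(p)$ for its value there, so
$x:\cR\to\C$ is a local biholomorphism.

For $l\le m$, a \emph{chain} on $[l,m]$ is a tuple
$(x_{l-1},p_l,\ldots,p_m,x_{m+1})$, with $p_n\in\cR$ and $x_{l-1},x_{m+1}\in\C$,
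such that
$$
x_{n+1}+x_{n-1}=F(p_n)\qquad(l\le n\le m),
$$
where $x_n=x(p_n)$ for $l\le n\le m$. The chains form a complex surface, on which
any two consecutive $x_n$ are local coordinates. Let $\cC_{[l,m]}$ be the connected
component containing the chain in which every germ is the original one and every
$x_n$ is zero. Thus
$$
\cC_{[1,1]}\cong\C\times\cR,\qquad \cC_{[0,1]}\cong\cR\times\cR .
$$
Shifting or reversing the indices identifies the corresponding components, and
forgetting a germ at either end is a local biholomorphism between them.

On $\cC_{[1,q-1]}$ the identity theorem gives $x_q=x_0$ and
$\rd(x_1+x_{q-1})\wedge\rd x_0=0$. So $x_1+x_{q-1}$ is locally a function of $x_0$.
Its germ $p_0$ depends continuously on the chain, and therefore lies in $\cR$. This
extends the chain $q$-periodically, and gives a section of
$\cC_{[l,m]}\to\cC_{[1,q-1]}$ whenever $[l,m]\supset[1,q-1]$. The image of the
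section is open and closed, so the map is an isomorphism. Hence all the
$\cC_{[l,m]}$ with at least $q-1$ germs are identified with one surface $\cS$ of
$q$-periodic sequences $(p_n)_{n\in\Z}$.

Call a subset of a complex surface \emph{thin} if it is contained in a countable
union of locally closed analytic curves. A subset of a Riemann surface is thin if it
is countable. In a connected manifold, the complement of a thin set is dense and
path connected. A local biholomorphism $A\to B$ is an \emph{almost covering} if there
is a thin set $Z\subset B$ such that every path in $B\setminus Z$ lifts to $A$, from
any point over its initial point. A composition of almost coverings is an almost
covering. If $B$ is connected and $A$ is nonempty, the image contains
$B\setminus Z$.

\begin{lem}\label{countable}
All the forgetful maps between the surfaces $\cC_{[l,m]}$ are almost coverings, and
so is $x:\cR\to\C$.
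\end{lem}

\begin{proof}
By symmetry, for the first claim it is enough to treat
$\cC_{[0,j]}\to\cC_{[1,j]}$ for $j\geq1$. This is an isomorphism for $j\ge q-1$. Let
$1\le j\le q-2$, and assume the claim for $j+1$. Then $\cC_{[0,j+1]}$ is an almost
covering of both $\cC_{[0,j]}$ and $\cC_{[1,j+1]}$.

By Lemma \ref{indep}, the zero set of $\rd x_0\wedge\rd x_{j+1}$ in $\cC_{[1,j]}$ is
thin. Cover its complement by countably many open sets, each of which is a bidisc
$D\times D'$ in the coordinates $(x_0,x_{j+1})$. Every component of $\cC_{[0,j]}$
over such a bidisc has the form $V\times D'$, where $V$ is a component of
$x^{-1}(D)$. As $\cC_{[0,j+1]}$ has dense image in $\cC_{[0,j]}$, there is a
component $V'$ of $x^{-1}(D')$ with $V\times V'\subset\cC_{[0,j+1]}$. The forgetful
map to $\cC_{[1,j+1]}$ restricts to an almost covering
$$
V\times V'\to D\times V' .
$$
For all but countably many $p'\in V'$, its exceptional set meets $D\times\{p'\}$ in
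a countable set. Hence $V\to D$ is an almost covering, and so is
$V\times D'\to D\times D'$. There are only countably many bidiscs and components, so
the claim follows for $j$.

When $j=1$, the discs $D$ cover $\C$, and every component $V$ of $x^{-1}(D)$ occurs
because $\cC_{[0,1]}=\cR\times\cR$. This proves the last assertion.
\end{proof}

From now on we fix a countable set $\Sigma\subset\C$ such that every germ in $\cR$
continues along every path in $\C\setminus\Sigma$ starting at its centre.

\subsection{The level of a singularity}

A \emph{singularity} $e$ over $s\in\C$ is a choice of a component $e(D)$ of
$x^{-1}(D)$ for each open disc $D$ centred at $s$, such that these components are
nested and have empty intersection.

Let $Q\in\cC_{[1,j]}$ have $x_0(Q)=s$, and let $D\times D'$ be a small bidisc
centred at $Q$ in the coordinates $(x_0,x_1)$. Then $e(D)\times D'$ is a connected
set of chains on $[0,j]$. We say that $Q$ \emph{borders} $e$ if this set lies in
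$\cC_{[0,j]}$. It suffices that one of its points should do so. Thus the condition
is independent of the bidisc, and it also holds at nearby points of the curve
$x_0=s$. A path $\gamma:[0,1)\to\cC_{[0,j]}$ \emph{tends to} $(e,Q)$ if it
eventually stays in each of the sets $e(D)\times D'$. These sets are open and
connected, so if $Q$ borders $e$ then such a path can be chosen to avoid any given
thin set and to start at any point outside it.

We shall use the following consequence of the choice of $\Sigma$.
\begin{itemize}
\item[($*$)] Suppose that $\gamma$ tends to $(e,Q)$, and that
$x_{j+1}\notin\Sigma$ along $\gamma$ and at $Q$. Let $p_{j+1}$ be a germ extending
$\gamma(0)$ to a point of $\cC_{[0,j+1]}$. Then $p_{j+1}$ continues along $\gamma$
and has a limit $p\in\cR$. The chain $(Q,p)$ lies in $\cC_{[1,j+1]}$ and borders $e$.
\end{itemize}
Indeed, $x_{j+1}\circ\gamma$ extends to a path $[0,1]\to\C\setminus\Sigma$, which
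lifts to $\cR$. The resulting lift of $\gamma$ stays in $\cC_{[0,j+1]}$, and its tail
shows that $(Q,p)$ borders $e$.

The group $\C^2$ acts freely on germs by translating their graphs: $(\tau,\sigma)$
sends $p(x)$ to $p(x-\tau)+\sigma$. Let $\Gamma$ be the stabilizer of $\cR$. A
translation lies in $\Gamma$ as soon as it takes one germ of $\cR$ into $\cR$. The
group $\Gamma$ also acts on singularities. Define the \emph{level} of $e$ to be the
largest $j$ such that some point of $\cC_{[1,j]}$ borders some singularity in the
orbit $\Gamma e$.

This is well defined. Every point of $\cC_{[1,1]}$ with $x_0=s$ borders $e$. For
$j\ge q-1$ no point borders a singularity, since $\cC_{[0,j]}\to\cC_{[1,j]}$ is an
isomorphism, and $e(D)$ would then map isomorphically onto $D$.

\begin{lem}\label{const}
Let $e$ be a singularity over $s$, of level $j$. If $Q\in\cC_{[1,j]}$ borders $e$,
then $x_{j+1}$ is constant on the curve $x_0=s$ near $Q$. In particular $j\ge2$.
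\end{lem}

\begin{proof}
Otherwise we can move $Q$ along this curve so that $x_{j+1}(Q)\notin\Sigma$. Choose a
path tending to $(e,Q)$ which avoids the thin set $x_{j+1}^{-1}(\Sigma)$ and starts in
the image of $\cC_{[0,j+1]}$. By ($*$), some point of $\cC_{[1,j+1]}$ borders $e$,
contrary to the definition of the level. Finally $j\neq1$, because $x_2=F(p_1)-s$ is
not constant.
\end{proof}

The lemma says that, along the curve $x_0=s$, the graph of the last germ $p_j$ is
traced out by $(x_j,x_{j-1})$, up to a vertical translation. Both of these
coordinates are determined by the earlier germs. This gives the main step of the
proof.

\begin{lem}\label{rigid}
Suppose that there is a singularity of level $j$, and let
$(p_n),(\tilde p_n)\in\cS$. If $\tilde p_n\in\Gamma p_n$ for $j$ consecutive values
of $n$, then this holds for all $n$.
\end{lem}

\begin{proof}
By shifting and periodicity, it is enough to assume that $\tilde p_n=g_np_n$ for
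$0\le n\le j-1$, with $g_n\in\Gamma$, and to prove that $\tilde p_j\in\Gamma p_j$.

Apply $g_n$ to the $n$th germ of a chain on $[0,j-1]$. This changes each side of each
defining equation by a constant. It takes one point of $\cC_{[0,j-1]}$ to another,
so it defines an automorphism $\Phi$ of $\cC_{[0,j-1]}$, which shifts each of
$x_0,\ldots,x_j$ by a constant. Write $x_j\circ\Phi=x_j+\tau$, and put
$\Sigma'=\Sigma\cup(\Sigma-\tau)$.

Choose a singularity $e$ of level $j$, over a point $s$, which is bordered by a point
of $\cC_{[1,j]}$. Let $Q\in\cC_{[1,j-1]}$ be the truncation of that point; it also
borders $e$. Let $E$ be the curve $x_0=s$ near $Q$. By Lemma \ref{const}, $x_j$ is a
local coordinate on $E$, so we may suppose that $x_j(Q)\notin\Sigma'$. After moving
$(p_n)$ and $(\tilde p_n)$ by the same small displacement of $(x_0,x_1)$, we may also
suppose that $x(p_j)\notin\Sigma'$. This affects neither the hypothesis nor the
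conclusion.

Take a path $\gamma$ in $\cC_{[0,j-1]}$ which starts at $(p_0,\ldots,p_{j-1})$, tends
to $(e,Q)$ and avoids $x_j^{-1}(\Sigma')$. Then $\Phi\circ\gamma$ tends to
$(g_0e,\tilde Q)$, where $\tilde Q$ is the corresponding translate of $Q$. Apply
($*$) to $p_j$ along $\gamma$, and to $\tilde p_j$ along $\Phi\circ\gamma$. We obtain
germs $p$ and $\tilde p$ such that $(Q,p)$ borders $e$ and $(\tilde Q,\tilde p)$
borders $g_0e$. Both singularities have level $j$. By Lemma \ref{const}, the two
functions
$$
p(x_j)-x_{j-1},\qquad \tilde p(x_j+\tau)-x_{j-1}
$$
are constant on $E$. Since $x_j$ is a coordinate on $E$, it follows that
$\tilde p=gp$ for a translation $g=(\tau,\sigma)$, which must lie in $\Gamma$.
Continuing back along $\gamma$ gives $\tilde p_j=gp_j$.
\end{proof}

\subsection{Descent to an algebraic group}

\begin{thm}\label{descent}
There are a discrete subgroup $\Pi\subset\C$, a closed countable subset $B$ of
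$G=\C/\Pi$ not containing $0$, and a holomorphic map $h:G\setminus B\to G$, whose
germ at $0$ is induced by $F$.
\end{thm}

\begin{proof}
Consider the $q$-periodic sequences $g_n=(\tau_n,\sigma_n)\in\Gamma$ which take some
point of $\cS$ into $\cS$. Such a sequence satisfies
$\sigma_n=\tau_{n+1}+\tau_{n-1}$, and so maps $\cS$ onto itself. These sequences form
a group which is invariant under the shift. Let $\Gamma_0$ be the group of their
components $g_0$, and $\Pi$ the group of their components $\tau_0$. Then
$\Gamma_0\subset\Pi\times\Pi$, and the first projection maps $\Gamma_0$ onto $\Pi$.

Call an open subset of $\cR$ \emph{simple} if any two of its germs with the same
centre are equivalent under $\Gamma_0$. We show that $\cR$ is simple.

First let $e$ be a singularity, of level $j$. We claim that $e(D)$ is simple for
small $D$. As $\Gamma$ is abelian, we may replace $e$ by a translate, and assume that
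$e(D)\times D'\subset\cC_{[0,j]}$. Let $p,\tilde p\in e(D)$ have the same centre.
After moving this centre slightly and choosing $y\in D'$ suitably, both $(p,y)$ and
$(\tilde p,y)$ extend to points of $\cS$, by Lemma \ref{countable}. These two points
have the same germs $p_1,\ldots,p_j$. By Lemma \ref{rigid} they differ by a sequence
$(g_n)$ as above, so $\tilde p\in\Gamma_0p$.

Next let an open rectangle $R$ be the union of two overlapping open rectangles
$R_1,R_2$, and let $V$ be a component of $x^{-1}(R)$. Suppose that all the components
of $V$ over $R_1$ and over $R_2$ are simple. Fix $c\in(R_1\cap R_2)\setminus\Sigma$.
By path lifting, each of these components contains a germ centred at $c$, and so does
any nonempty intersection of two of them. Since $V$ is connected, all its germs
centred at $c$ are equivalent. Any two germs of $V$ with a common centre can be
continued along one path in $R$ to $c$. So $V$ is simple.

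Suppose now that $\cR$ is not simple. Then some component over a large rectangle is
not simple. By the previous paragraph there are nested components, none of them
simple, over rectangles shrinking to a point $s$. For a disc $D$ centred at $s$, let
$e(D)$ be the component of $x^{-1}(D)$ that contains all but finitely many of them. No
$e(D)$ is simple. If the $e(D)$ had a common point, then $x$ would be injective on
$e(D)$ for small $D$. So $e$ is a singularity, contrary to the claim above.

It follows that germs whose centres agree modulo $\Pi$ are equivalent under
$\Gamma_0$. Hence $F'$ extends to a single-valued $\Pi$-periodic function on the open
set $x(\cR)\supset\C\setminus\Sigma$. It is not constant, so $\Pi$ is discrete.
Finally, $F(p)\bmod\Pi$ depends only on $x(p)\bmod\Pi$, and this defines $h$.
\end{proof}

\section{Reduction to rational maps}

The group $G$ is $\C$, $\C^*$ or an elliptic curve. Let $\bar G$ be the Riemann sphere
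in the first two cases, and $G$ itself in the third. Until further notice we write
the group law additively, and consider the solution of
\begin{equation}\label{Grec}
X_{n+1}+X_{n-1}=h(X_n),\qquad X_0=0,\quad X_1=z\bmod\Pi .
\end{equation}
By induction, each $X_n$ is a holomorphic map to $G\setminus B$, defined outside a
closed countable set of values of $z\in\C$, with $X_n(0)=0$. The complement of such a
set is connected, so $X_{n+q}=X_n$. Thus all the $X_n$ are defined on one domain
$\Omega\ni0$ with countable complement.

\subsection{A growth estimate}

The next argument is of a type familiar from the Nevanlinna theory of difference
equations \cite{ahh}.

\begin{lem}\label{rational}
The group $G$ is $\C$ or $\C^*$, and $h$ is a rational function.
\end{lem}

\begin{proof}
Let $\alpha$ be the spherical or flat area form on $\bar G$, of total mass one. For a
smoothly bounded domain $\Omega'$ with $0\in\Omega'\Subset\Omega$, let $g$ be its
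Green function with pole at $0$. For holomorphic $X:\Omega\to G$ put
$$
T(X)=\int_{\Omega'}g\,X^*\alpha .
$$
The terms $O(1)$ below are bounded independently of $\Omega'$. First,
\begin{equation}\label{sub}
T(X+Y)\le2T(X)+2T(Y)+O(1).
\end{equation}
For an elliptic curve this follows from $|X'+Y'|^2\le2|X'|^2+2|Y'|^2$. On the sphere,
Green's formula expresses $T(X)$, up to a fixed factor and $O(1)$, as the mean of
$\log(1+|X|^2)$ over $\partial\Omega'$ with respect to harmonic measure. This gives
(\ref{sub}) both for addition in $\C$ and for multiplication in $\C^*$.

Secondly, let $\beta$ be a smooth form on $\bar G$ of total mass $b$. Then
$\beta-b\alpha=i\partial\bar\partial\psi$ for a smooth function $\psi$, so Green's
formula gives $\int_{\Omega'}g\,X^*\beta=b\,T(X)+O(1)$. Take $\beta=\chi\,h^*\alpha$,
where $0\le\chi\le1$ is smooth with compact support in $G\setminus B$. Summing over
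a period, we get
$$
b\sum_nT(X_n)\le\sum_nT(h\circ X_n)+O(1)\le4\sum_nT(X_n)+O(1).
$$
The complement of $\Omega$ is polar, so $g\to\infty$ and $T(X_1)\to\infty$ as
$\Omega'$ exhausts $\Omega$. Hence $b\le4$ for every $\chi$, and therefore
$\int h^*\alpha\le4$.

An isolated singularity of a holomorphic map to $\bar G$ of finite area is removable.
So the points of $\bar G$ to which $h$ does not extend form a compact countable set
with no isolated points, and this set is empty. If $G$ were an elliptic curve, then
$h$ would be affine and $F$ linear.
\end{proof}

\subsection{Degrees and fixed points}

The degree of $h$ can be bounded by counting preimages of singular values, in the
manner of Halburd \cite{halburd}.

\begin{lem}\label{degree}
Let $\epsilon\in\bar G\setminus G$, and let $k$ be the number of solutions of
$h(X)=\epsilon$ in $G$, counted with multiplicity. If $k>0$, then $k=1$ and
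$h(\epsilon)\in G$.
\end{lem}

\begin{proof}
The $X_n$ in (\ref{Grec}) are now rational functions of $w=X_1\in\bar G$. Let $d>0$ be
the sum of their degrees over a period. We count pairs $(n,w)\in\Z/q\Z\times\bar G$
with multiplicity. There are $kd$ pairs with $X_n(w)\in G$ and $h(X_n(w))=\epsilon$,
which we call pairs of the first kind. There are $d$ pairs of the second kind, with
$X_n(w)=\epsilon$.

By (\ref{Grec}), the multiplicity of a pair $(n,w)$ of the first kind is at most the
sum of the multiplicities of its neighbours $(n\pm1,w)$ as pairs of the second kind.
A pair of the second kind has at most two neighbours of the first kind, and it can
have two only if $h(\epsilon)\in G$. Now $(1,\epsilon)$ is of the second kind, and
$(0,\epsilon)$ is not of the first kind. Hence $kd<2d$. If $h(\epsilon)\notin G$, then
$X_2(\epsilon)\notin G$, so $(2,\epsilon)$ is not of the first kind either. In that
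case $kd<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The recurrence (\ref{Grec}) defines a birational map of $G^2$ of order $q$. At each of
its fixed points, the trace $a$ of the linear part has the form (\ref{trace}). In
particular $1/(2-a)>1/4$.

Suppose that $G=\C$. If $h$ were a polynomial, it would have degree at least two, and
the degrees of the $X_n$ would increase. So by Lemma \ref{degree},
$h(X)=b+c/(X-s)$ with $c\ne0$. The equation $h(X)=2X$ has two roots, and they are
simple because $a=h'(X)\neq2$. The residue theorem for $\rd X/(2X-h(X))$ gives
$\sum1/(2-a)=1/2$, which is impossible.

So $G=\C^*$, with coordinate $X=e^{\kappa x}$, and the recurrence is
$X_{n+1}X_{n-1}=h(X_n)$. The function $h$ is not a monomial. After replacing $X$ by
$1/X$ if necessary, it has a zero in $\C^*$. By Lemma \ref{degree},
$$
h(X)=c\,(X-s)\qquad\text{or}\qquad h(X)=c\,\frac{X-s}{X-t},
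$$
with $c,s,t\in\C^*$ and $s\ne t$. The fixed points are the roots of $X^2=h(X)$, with
$a=Xh'(X)/h(X)$. They are again simple, so there are two of them in the first case and
three in the second. The residue theorem for $X\,\rd X/(X^2-h(X))$ gives
\begin{equation}\label{index}
\sum_i\frac1{2-a_i}=1 .
\end{equation}
Apply an automorphism of the cyclotomic field taking $a_1$ to $2\cos(2\pi/q)$. Each of
the other terms in (\ref{index}) still exceeds $1/4$. It follows that $q\le5$ in the
first case, and $q=3$ in the second.

If $q=3$, then $X_0h(X_0)=X_0X_1X_2=X_1h(X_1)$ for arbitrary $X_0,X_1$, so $h$ is a
monomial. We are therefore in the first case, and after rescaling $X$ we have
$h(X)=X+b$ with $b\ne0$. The traces $a_1\neq a_2$ are the reciprocals of the roots of
$X^2=X+b$. They are nonzero, so $q\ne4$. Hence $q=5$, and
$a_1a_2=4\cos(2\pi/5)\cos(4\pi/5)=-1$, which gives $b=1$. The rescaled coordinate is
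$X=\xi e^{\kappa x}$, where $\xi$ is one of the fixed points. This is (\ref{Fstar}).
\end{proof}

\section{Positive solutions}

For odd periods, analyticity near the fixed point is automatic. The proof combines
regularization by integration, a standard device for functional equations
\cite{jarai}, with the linear algebra behind Bol's bound for the rank of a web
\cite{pp}.

\begin{lem}\label{regular}
Let $F$ be a real $C^1$ function near $0$, with $F(0)=0$. If the germ of (\ref{map})
at the origin has odd order $q$, then $F$ is real analytic near $0$.
\end{lem}

\begin{proof}
Put $a=F'$ and $a(0)=2\cos\theta$. Since
\begin{equation}\label{var}
\rd x_{n+1}+\rd x_{n-1}=a(x_n)\,\rd x_n ,
\end{equation}
the partial derivatives of $x_n$ are polynomials in $a(x_1),\ldots,a(x_{n-1})$.
Differentiating $F(x_0)=x_1+x_{q-1}$ with respect to $x_0$ gives
\begin{equation}\label{K}
a(x_0)=K\bigl(a(x_1),\ldots,a(x_{q-2})\bigr)
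\end{equation}
for a polynomial $K$. Use the coordinates $(x,t)$ defined by $x_0=x$ and
$x_1=x\cos\theta+t$. The linear part of $x_n$ is
$x\cos n\theta+t\sin n\theta/\sin\theta$. As $q$ is odd, $\sin n\theta\ne0$ for
$0<n<q$. So there is $\eta>0$ such that, for all small $r$,
$$
|x|\le r,\quad|t|\le\eta r\quad\Longrightarrow\quad
|x_n|\le r,\quad|\partial_tx_n|\ge\eta\qquad(0<n<q).
$$
Let $\chi(t)=r^{-1}\chi_0(t/r)$, where $\chi_0$ is a fixed smooth probability density
supported in $[-\eta/2,\eta/2]$.

We first show that $a$ is Lipschitz. Let $\mu$ be its modulus of continuity on
$[-r,r]$, and $\varepsilon$ its oscillation there. The constants below do not depend
on $r$. For $x,x'\in[-r,r]$ with $|x-x'|\le\delta$, equation (\ref{K}) gives
$$
a(x')-a(x)=\sum_nk_n\bigl(a(x_n(x',t))-a(x_n(x,t))\bigr)
+O\bigl(\varepsilon\mu(\delta)\bigr),
$$
where the $k_n$ are constants. We integrate this against $\chi$. The substitution
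$v=x_n(x,t)$ yields
$$
\int\bigl(a(x_n(x,t))-a(0)\bigr)\chi(t)\,\rd t=\int\bigl(a(v)-a(0)\bigr)\rho_x(v)\,\rd v,
\qquad\rho_x=\frac{\chi(t)}{|\partial_tx_n|}.
$$
Here $t$ is a Lipschitz function of $(x,v)$, and $\partial_tx_n$ has modulus of
continuity $O(\mu)$. Hence $\|\rho_x-\rho_{x'}\|_{L^1}=O(\mu(\delta)+\delta/r)$, and
$$
\mu(\delta)\le C\varepsilon\bigl(\mu(\delta)+\delta/r\bigr).
$$
Fix $r$ so small that $C\varepsilon\le1/2$. Then $\mu(\delta)\le\delta/r$.

Suppose next that $a^{(k-1)}$ is Lipschitz on $[-r,r]$, for some $k\ge1$. The $x_n$ are
submersions, so (\ref{K}) can be differentiated $k$ times in $x$ in the weak sense.
This gives
$$
a^{(k)}(x)=c_0(x,t)+\sum_nc_n(x,t)\,a^{(k)}(x_n)
$$
almost everywhere, with Lipschitz coefficients. After integrating against $\chi$ and
making the same substitutions, the right side becomes a Lipschitz function of $x$. By
induction $F$ is smooth near $0$.

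Finally, let $w_n$ be the $q$th differential of $x_n$ with respect to $(x_0,x_1)$,
viewed as a binary form of degree $q$. From (\ref{add}),
$$
w_{n+1}+w_{n-1}-a(x_n)w_n=F^{(q)}(x_n)\,(\rd x_n)^q+\cdots,
$$
where the omitted terms are polynomials in the vector
$Y=\bigl(F^{(i)}(x_m)\bigr)$, indexed by $1\le i<q$ and $m\in\Z/q\Z$. Multiply by
$\rd x_n$ and sum over a period. The left side vanishes by (\ref{var}), so
$\sum_nF^{(q)}(x_n)(\rd x_n)^{q+1}$ is a polynomial in $Y$. At the origin the $q$
linear forms $\rd x_n$ are pairwise independent, and hence their $(q+1)$th powers are
linearly independent. Each $F^{(q)}(x_n)$ is therefore a rational function of $Y$,
regular at $Y(0,0)$. Thus on the line $x_1=0$ the vector $Y$ satisfies an analytic
system of ordinary differential equations, and $F'(x_0)$ is one of its components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that every solution has period $q$. The sum of $F(x_n)-2x_n$ over a period
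vanishes, so $F(x)=2x$ has a real root. After rescaling $u$, we may take this root to
be $0$. The order of the germ of $\varphi$ there divides $q$. By hypothesis or by Lemma
\ref{regular}, $F$ is analytic near $0$. By Theorem \ref{local}, it agrees near $0$
with a function $F_*$ which is either linear, with slope as in (i), or of the form
(\ref{Fstar}), in which case $5$ divides $q$. In the latter case $\kappa$ is real,
since $F''(0)=\kappa\xi/(1+\xi)^2$.

Let $J\ni0$ be the largest real interval on which $F_*$ is analytic. Then $J=\R$
unless $\xi<0$, in which case $J$ is a half-line and $F_*$ is unbounded at its
endpoint. So it is enough to show that $F=F_*$ on $J$: the continuity of $F$ then
excludes $\xi<0$, and the remaining cases are (i) and (ii). If $f$ is analytic there is
nothing more to prove.

Let $q$ be odd, and let $m$ be the period of the recurrence with right side $F_*$, so
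that $m$ divides $q$. The solutions of that recurrence with values in $J$ form a
connected surface $M$. It is parametrized by $(x_0,x_1)\in\R^2$ if $J=\R$, and by
$(x_0,x_2)\in J^2$ otherwise. Any two of $x_0,\ldots,x_{m-1}$ determine the point of
$M$. In the linear case this is because $m$ is odd, and in the other case it is clear
from (\ref{lyness}).

Let $I\ni0$ be the largest open interval in $J$ on which $F=F_*$, and suppose that
$I\ne J$. The subset of $M$ where all the $x_n$ lie in $I$ is open, nonempty and not
dense, so its boundary is infinite. Only finitely many points of $M$ have two of
$x_0,\ldots,x_{m-1}$ at endpoints of $I$. After a shift, there is therefore a point at
which $x_0$ is an endpoint of $I$ and $x_1,\ldots,x_{m-1}\in I$. The homeomorphism
$\varphi^m$ of $\R^2$ has finite order and is the identity near the origin, so it is
the identity by Newman's theorem \cite{newman}. At all nearby points of $M$ the sequence
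satisfies (\ref{add}) for $1\le n\le m-1$, and hence
$$
F(x_0)=x_1+x_{m-1}=F_*(x_0).
$$
So $F=F_*$ near that endpoint, contrary to the choice of $I$.
\end{proof}

\section{Concluding remarks}

Among analytic recurrences of the form (\ref{rec}), the Lyness cycle is the only
periodic one that is not affine in logarithmic variables. For odd periods, the same
holds under the $C^1$ hypothesis of the original problem. For even periods $q\ge6$, we
have not settled the case of functions that are differentiable but not analytic. There
$\rd x_{n+q/2}=-\rd x_n$ at the fixed point, so the integration in Lemma \ref{regular}
gains no regularity.

It would also be interesting to classify the periodic recurrences
$x_{n+1}+x_{n-1}=F_n(x_n)$, which include the Y-systems of types $B_2$ and $G_2$. The
proof of Lemma \ref{countable} needs only the pairwise independence of the $x_n$. In
Lemma \ref{rigid}, however, we used the fact that a given singularity can be placed at
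any position in the cycle, and this depends on the recurrence being autonomous.

\end{document}
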